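\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Pure point spectrum of hyperbolic surfaces of infinite genus}
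\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete noncompact hyperbolic surface can have no continuous spectrum. For any $\eps>0$ we construct a complete hyperbolic surface of infinite genus, with systole at least $\eps$ and with injectivity radius tending to infinity, whose $L^2$ space has an orthonormal basis of Laplace eigenfunctions. The eigenvalues are dense in $[\frac14,\infty)$.

The surface is a chain of blocks modelled on trivalent graphs of large girth, as in a construction of Wu and Xue. We take the graphs to be highly symmetric, and prove that the chain then stops waves of most energies.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

For a complete hyperbolic surface $X$, always assumed connected and orientable, the Laplacian $\Delta\geq 0$ is a self-adjoint operator on $L^2(X)$. Its spectrum is called \emph{pure point} if $L^2(X)$ has an orthonormal basis of eigenfunctions. Every closed surface has this property. A noncompact surface with finitely generated fundamental group never has it. By work of Selberg, Patterson and Lax--Phillips, such a surface has absolutely continuous spectrum $[\frac14,\infty)$, and if its area is infinite then it has no eigenvalue in this half-line; see \cite{Bor16, LP82}. These results rest on the explicit form of cusps and funnels, and they leave the following question open.

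\begin{question}
Is there a complete noncompact hyperbolic surface with pure point spectrum?
\end{question}

Much is known when the curvature may vary. Donnelly and Li \cite{DL79} showed that a complete simply connected negatively curved manifold has discrete spectrum if its curvature tends to $-\infty$. Kumura \cite{Kum10} embedded an eigenvalue in the essential spectrum of a manifold whose curvature tends to $-1$, and Jitomirskaya and Liu \cite{JL19} embedded a dense set of eigenvalues. Simon \cite{Sim96} found metrics with singular continuous spectrum. Lott \cite{Lot01}, Lled\'o--Post \cite{LP08} and Schoen--Tran \cite{ST16} constructed manifolds with many gaps in the essential spectrum. The work \cite{LP08} is motivated by Yau's problem on the nature and the stability of the spectrum of a noncompact covering \cite[Chapter IX, Problem 37]{SY94}.

In all these constructions the metric contains a free function, which plays the role of a potential. A hyperbolic metric has no local freedom at all. The Question asks whether topology alone can produce the localization that is familiar for one-dimensional Schr\"odinger operators \cite{GMP77}. We have not seen it recorded in exactly this form, and we know of no earlier example. In this paper we answer it affirmatively, with a surface that looks more and more like the hyperbolic plane at infinity.\\

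\noindent \textbf{Notation.} We write $\sigma(X)$ for the spectrum of $\Delta$ on $L^2(X)$. An \emph{eigenvalue} is always an $L^2$ eigenvalue, and it is \emph{discrete} if it is isolated in $\sigma(X)$ and has finite multiplicity. The Lebesgue measure of $A\subset\R$ is $|A|$, and $A$ is \emph{null} if $|A|=0$. The systole $\sys(X)$ is the infimum of the lengths of closed geodesics, and $\inj(z)$ is the injectivity radius at $z$.\\

Our main result is the following.

\begin{theorem}\label{mt-1}
For any $\eps>0$ there exists a complete hyperbolic surface $X$ of infinite genus with $\sys(X)\geq\eps$ such that

$(a)$. $\inj(z)\to\infty$ as $z$ leaves every compact subset of $X$.

$(b)$. $L^2(X)$ has an orthonormal basis of eigenfunctions of $\Delta$.

$(c)$. The eigenvalues are dense in $[\frac14,\infty)$.
\end{theorem}

\begin{rem*}
\begin{enumerate}
\item By $(a)$, every pointed limit of $X$ at infinity is the hyperbolic plane, whose spectrum is purely absolutely continuous. So the limits at infinity do not determine the spectral type, even in constant curvature.

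\item By $(b)$, nothing escapes to infinity. For each $f\in L^2(X)$ and $\eta>0$ there is a compact set outside which $e^{it\Delta}f$ has norm less than $\eta$ for all $t\in\R$.

\item We prove no rate of decay for the eigenfunctions. By $(a)$ the surface $X$ is not a normal covering of a closed surface, and we make no claim about coverings.
\end{enumerate}
\end{rem*}

Such surfaces can be prescribed approximately on any compact part.

\begin{theorem}\label{mt-2}
Let $Z$ be a compact connected orientable hyperbolic surface with nonempty geodesic boundary, and let $K>1$. Then there exists a complete hyperbolic surface satisfying $(a)$, $(b)$ and $(c)$ which contains a subsurface $K$-bi-Lipschitz to $Z$.
\end{theorem}

The geometric idea comes from Wu and Xue \cite{WX22}. They glue equal pairs of pants along trivalent graphs of large girth, and join the resulting blocks in a row by single separating geodesics. The girth keeps the systole large. The row carries test functions that change slowly across the collars, and these give eigenvalues of order $g^{-2}$ in any thick part of the moduli space of genus $g$. Thus their chain is an obstacle to waves of very low energy. We show that for a suitable choice of the graph it is an obstacle at most energies. For a block $W$, let $W^\infty$ be the periodic chain made of copies of $W$ (see Section \ref{sec-pre}).

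\begin{proposition}\label{mp}
For any $\ell,\Lambda,\eta>0$ there exists a block $W$ such that

$(a)$. $W$ is glued from pairs of pants whose cuffs all have length $\ell$, along a graph whose girth is as large as we wish.

$(b)$. $|\sigma(W^\infty)\cap[0,\Lambda]|<\eta$.
\end{proposition}

The graphs are those of Margulis \cite{Mar82}, on which $\SL_2(\mathbb{F}_p)$ acts. As in Sarnak--Xue \cite{SX91}, the symmetry forces large multiplicities. We deduce from this that the entrance and the exit of the block are almost decoupled. Koll\'ar and Sarnak \cite{KS21} had suggested abelian covers as a source of spectral gaps above $\frac14$, and Proposition \ref{mp}, which is only a tool here, is in that spirit.

The surface $X$ is made of long runs of such blocks, with $\ell\to\infty$ and $\eta\to0$. This plan also has precedents in dimension one. Barriers were used to destroy continuous spectrum by Simon--Spencer \cite{SS89} and Kirsch--Molchanov--Pastur \cite{KMP90}, and periodic approximants with small spectrum were used by Avila \cite{Avi09} and Damanik--Fillman--Luki\'c \cite{DFL17}. To obtain point spectrum one usually applies the spectral averaging of Simon--Wolff \cite{SW86}, which needs a monotone parameter. Fenchel--Nielsen coordinates are not monotone. We use instead their analyticity, together with the fact that a chain which is periodic outside a compact set can be deformed to an exactly periodic one.

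\subsection*{Plan of the paper.} Section \ref{sec-pre} sets up chains and their spectral theory. Proposition \ref{mp} is proved in Section \ref{sec-thin}. In Section \ref{sec-move} we show that a small deformation moves the spectral measure off a given null set. Section \ref{sec-ends} contains the inductive step, and Theorems \ref{mt-1} and \ref{mt-2} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}
This section fixes the notation and collects the facts that we need about chains, trivalent graphs and the Laplacian. Our reference for pants, collars and Fenchel--Nielsen coordinates is \cite{Bus92}. We recall that the standard collars of disjoint simple closed geodesics are disjoint annuli, and that the width of a collar depends only on the length of its core \cite[Theorem 4.1.1]{Bus92}.

\subsection{Chains} A \emph{block} is a compact connected hyperbolic surface of positive genus with two geodesic boundary components, a left one and a right one. A \emph{chain} is a row of blocks indexed by $\Z$, in which consecutive blocks are glued along boundary curves of equal length. These curves are the \emph{necks}. If the two boundary curves of $W$ have equal length, $W^\infty$ denotes a chain of copies of $W$ with the same gluing at every neck.

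Fix a topological surface $S=\bigcup_{j\in\Z}S_j$, where $S_j$ is a two-holed torus bounded by curves $\gamma_j$ and $\gamma_{j+1}$. Put $S_{[-R,R]}=\bigcup_{|j|\leq R}S_j$. Fix a shift-invariant pants decomposition consisting of the $\gamma_j$ and two curves inside each $S_j$. The Fenchel--Nielsen coordinates of a hyperbolic structure on $S$ form a sequence
\[\bx=(x_j)\in\sT^{\Z},\qquad \sT=(\R^+\times\R)^3,\]
and we denote this structure by $X(\bx)$. Every chain can be marked in this way, a block of genus $h$ taking up $h$ consecutive places. The chain $W^\infty$ then has a periodic sequence of coordinates.

We call $\bx$ \emph{eventually periodic with tail $\bw$} if $\bw$ is periodic and $x_j=w_j$ for all but finitely many $j\in\Z$. Note that the same $\bw$ is used at both ends. In this case $X(\bx)$ is complete.

\begin{lemma}\label{deform}
Let $\bx,\by$ be eventually periodic, let $\bx(t)=(1-t)\bx+t\by$, and let $t_0\in[0,1]$. For $t$ near $t_0$ there are bi-Lipschitz maps $X(\bx(t_0))\to X(\bx(t))$, preserving each $S_j$ and equal to the identity at $t_0$, such that the pulled back metrics depend real analytically on $t$ in $L^\infty$. If $\bx,\by$ have period $h$, the maps commute with the shift by $h$. If $\bx,\by$ have the same tail, the maps are isometric outside a compact set.
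\end{lemma}

\begin{proof}
Triangulate the subsurfaces $S_j$ of $X(\bx(t_0))$ compatibly by small geodesic triangles, periodically for large $|j|$, and for all $j$ if $\bx,\by$ are periodic. The holonomy depends analytically on the coordinates. So the vertices can be moved analytically in $t$, with those on $\gamma_j$ dividing it in fixed proportions, and all side lengths become analytic functions of $t$. Map each triangle to its deformation by coning from a vertex, with constant speed along the opposite side and along each ray. These maps agree on common sides. The pulled back metric is an analytic function of the three side lengths with values in $L^\infty$, and only finitely many different families of triangles occur.
\end{proof}

In particular the bi-Lipschitz constants tend to $1$ as $t\to t_0$. After the natural unitary identification of the $L^2$ spaces, the Laplacians are therefore continuous in $t$ in the norm resolvent sense.

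\subsection{Trivalent graphs} A block glued from pairs of pants has a dual trivalent graph, with two free half-edges for the boundary. Its \emph{girth} is the length of its shortest cycle.

A \emph{returning arc} in a surface with boundary is an arc with both ends on the same boundary component which is not homotopic into that component relative to its ends. For a block $W$, let $\kappa(W)$ be the infimum of the lengths of the closed geodesics and the returning arcs in $W$. A closed geodesic in a chain either lies in a single block, or contains a returning arc in both the leftmost and the rightmost block whose interior it meets. In either case
\begin{equation}\label{extreme}
\text{its length is at least $\kappa$ of each of these two blocks.}
\end{equation}
The next lemma is a variant of the argument for \cite[Proposition 3]{WX22}.

\begin{lemma}\label{girth}
For each $\ell\geq10$ there is $g(\ell)$ with the following property. If a block $W$ is glued with any twists from pants with cuff lengths in $[\ell-2,\ell]$, along a graph of girth at least $g(\ell)$, then $\kappa(W)>\ell/4$.
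\end{lemma}

\begin{proof}
Every noncontractible loop in one of the pants has length at least $\ell-2$. A returning arc in one of the pants can be closed up to such a loop by at most half of a cuff, so its length is at least $\ell/2-2$. By the collar lemma, distinct cuffs are at distance at least some $d(\ell)>0$.

Let $c$ be a closed geodesic or a shortest returning arc of $W$. If $c$ is a loop in one pair of pants, or contains a returning arc of one pair of pants, its length is at least $\ell/2-2>\ell/4$. Otherwise $c$ traces a closed walk without backtracking in the graph. This walk contains a cycle, so $c$ has length at least $g(\ell)d(\ell)$. Take $g(\ell)>\ell/d(\ell)$.
\end{proof}

\subsection{Spectrum} For a complete surface $X(\bx)$, define a probability measure on $[0,\infty)$ by
\[\mu_{\bx}(B)=c_{\bx}\,\tr\big(\one_{S_0}\,e^{-\Delta}\one_B(\Delta)\,\one_{S_0}\big),\]
where $c_{\bx}$ is a normalizing constant.

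\begin{lemma}\label{measure}
$(1)$. $\mu_{\bx}(B)=0$ if and only if $\one_B(\Delta)=0$. In particular, the spectrum is pure point if $\mu_{\bx}$ is carried by a countable set.

$(2)$. If $\bx^n\to\bx$ coordinatewise, and all these surfaces are complete, then $\mu_{\bx^n}\to\mu_{\bx}$ weakly.
\end{lemma}

\begin{proof}
(1). We may assume that $B$ is bounded. If $\mu_{\bx}(B)=0$, every $f$ in the range of $\one_B(\Delta)$ vanishes on $S_0$. The function $\cosh(y\sqrt\Delta)f$ is harmonic on $X(\bx)\times\R$, so $f$ is real analytic. Hence $f=0$. The converse is clear.

(2). By the continuity theorem for Laplace transforms, it suffices to show that the integral over $S_0$ of the heat kernel $p_s(z,z)$ converges for each $s>0$. Now $p_s(z,z)$ is the sum of the heat kernel of the hyperbolic plane over the geodesic loops at $z$. Since $X(\bx)$ is complete, the loops of length at most $R$ stay in a fixed compact subsurface, so their contribution converges. The injectivity radius on $S_0$ is bounded below uniformly in $n$, so there are $O(e^R)$ such loops. The remaining terms are therefore uniformly small when $R$ is large.
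\end{proof}

We will use the two standard consequences of weak convergence $\mu_n\to\mu$: one has $\liminf\mu_n(O)\geq\mu(O)$ for open $O$, and $\limsup\mu_n(F)\leq\mu(F)$ for closed $F$.

Next let $\bw$ have period $h$, and let $T$ be the isometry of $X(\bw)$ which shifts by $h$ places. Choose a smooth real function $\beta$ with $\beta\circ T=\beta+1$. For $\theta\in\C$ the operator $\Delta_\theta=e^{-i\theta\beta}\Delta e^{i\theta\beta}$ acts on the closed surface $X(\bw)/T$. The Floquet transform
\begin{equation}\label{floquet}
\hat u(\theta)=\sum_{n\in\Z}(e^{-i\theta\beta}u)\circ T^n,\qquad u=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\beta}\hat u(\theta)\,d\theta,
\end{equation}
turns $\Delta$ into the direct integral of the $\Delta_\theta$ over $[0,2\pi]$. We recall the following facts; see \cite[Chapter VII]{Kat66} and \cite{Kuc93} for the first three, and the decomposition principle of \cite{DL79} for the last.
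\begin{enumerate}
\item[(F1)] For real $\theta$, the eigenvalues $\lambda_k(\theta)$ of $\Delta_\theta$ and their eigenprojections can be labelled so as to be real analytic. On $[0,2\pi]$ only finitely many $\lambda_k$ meet a given bounded interval. So the set $\Theta$ of critical values of the $\lambda_k$ is closed and discrete.
\item[(F2)] $\sigma(X(\bw))$ is the union of the ranges of the $\lambda_k$. For each $E$ in it, the equation $\Delta u=Eu$ has a nonzero bounded solution.
\item[(F3)] $E$ is an eigenvalue of $X(\bw)$ if and only if it is an eigenvalue of $\Delta_\theta$ for every real $\theta$.
\item[(F4)] If the two ends of a chain are isometric to ends of two periodic chains, its essential spectrum is the union of the spectra of these periodic chains.
\end{enumerate}

Fix once and for all a sequence $\bw^0$ of period $1$, and put
\[\sD=\{\text{eigenvalues of } X(\bw^0)\}.\]
By (F3), $\sD$ is a closed discrete subset of $\R$. We will not need to know whether it is empty.

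\section{Proof of Proposition \ref{mp}}\label{sec-thin}
In this section $C$ denotes constants which depend only on $\ell$ and $\Lambda$, and $E\in[0,\Lambda]$.

Let $P$ be the pair of pants with three cuffs of length $\ell$. Glue two copies of $P$ to a closed surface $M$ of genus $2$, whose dual graph has two vertices joined by three edges. Collapsing $M$ to this graph maps $\pi_1(M)$ onto a free group of rank $2$. Identify this group with the free group generated by
\[\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2&1\end{pmatrix}.\]
For a prime $p\geq5$, reduction modulo $p$ maps it onto $G=\SL_2(\mathbb{F}_p)$. Let $Y\to M$ be the associated normal cover. It is glued from $2|G|$ copies of $P$, and $G$ permutes the cuffs freely. Each nontrivial word survives modulo all large $p$, so the girth of the dual graph of $Y$ tends to infinity with $p$.

Fix a cuff $\gamma$ of $Y$, with collar $K$. For $g\in G\setminus\{1\}$, cut $Y$ along $\gamma$ and $g\gamma$, and insert a copy of $P$ into each cut. This gives a block $W$. Its left boundary is the free cuff of the pants inserted at $\gamma$, and its right boundary is the free cuff of the other. Two edges of the graph have been subdivided, so the girth has not decreased, and part $(a)$ holds for large $p$. It remains to choose $g$ and to prove part $(b)$.

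The chain $W^\infty$ consists of cut copies $Y_j$ of $Y$ and four-holed spheres $Q_j$, where $Q_j$ is attached to $Y_{j-1}$ along $g\gamma$ and to $Y_j$ along $\gamma$. Let $U_j$ be the union of $Q_j$ and the four adjacent half-collars. Let $D$ be the closed surface obtained from $Y_{j-1}\cup Q_j\cup Y_j$ by closing up again the cut $\gamma$ of $Y_{j-1}$ and the cut $g\gamma$ of $Y_j$. It does not depend on $j$, and it contains a copy $U$ of $U_j$. Put
\[\tau_g(E)=\|\one_{gK}(\Delta_Y-E)^{-1}\one_K\|,\qquad \varrho(E)=\|\one_U(\Delta_D-E)^{-1}\one_U\|.\]

\begin{lemma}\label{criterion}
There is a constant $C_0=C_0(\ell,\Lambda)$ such that if $E\notin\sigma(Y)\cup\sigma(D)$ and $C_0(1+\varrho(E))\tau_g(E)<1$, then $E\notin\sigma(W^\infty)$.
\end{lemma}

\begin{proof}
Let $u$ be a bounded solution of $\Delta u=Eu$ on $W^\infty$, and put $m=\sup_j\|u\|_{L^2(U_j)}$. By (F2) it suffices to show that $u=0$.

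Fix smooth functions $\alpha,\zeta$ supported in the interior of $K$, with $\zeta=1$ near $\gamma$ and $\alpha=1$ near the support of $\zeta$. Let $\alpha',\zeta'$ be their translates to $gK$. The function $v_j=(1-\alpha-\alpha')u|_{Y_j}$ vanishes near the cuts, so it is a smooth function on $Y$. We have
\[(\Delta-E)v_j=f_j+f_j',\qquad f_j=-[\Delta,\alpha]u,\quad f_j'=-[\Delta,\alpha']u.\]
Here $f_j$ is supported in $K$ and $f_j'$ in $gK$, and both have $L^2$ norm at most $Cm$ by interior elliptic estimates. Hence $v_j=a_j+a_j'$, where $a_j=(\Delta_Y-E)^{-1}f_j$ and $a_j'=(\Delta_Y-E)^{-1}f_j'$. The resolvent is self-adjoint, so
\begin{equation}\label{cross}
\|a_j\|_{L^2(gK)}+\|a_j'\|_{L^2(K)}\leq C\tau_gm.
\end{equation}

Define a function $\psi$ on $D$ by
\[\psi=\begin{cases}\alpha'u+a'_{j-1}+\zeta'a_{j-1}&\text{on }Y_{j-1},\\ u&\text{on }Q_j,\\ \alpha u+a_j+\zeta a_j'&\text{on }Y_j.\end{cases}\]
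On $K\subset Y_j$ we have $a_j+a_j'=(1-\alpha)u$, so $\psi-u=-(1-\zeta)a_j'$ there. The same holds on the other side. Thus $\psi$ is smooth, and $\|\psi-u\|_{L^2(U)}\leq C\tau_gm$ by \eqref{cross}.

Since $a_j'$ solves the homogeneous equation in $K$, on $Y_j$ we have
\[(\Delta-E)\psi=[\Delta,\alpha]u+f_j+[\Delta,\zeta]a_j'=[\Delta,\zeta]a_j'.\]
Likewise $(\Delta-E)\psi=[\Delta,\zeta']a_{j-1}$ on $Y_{j-1}$, and it vanishes on $Q_j$. So $(\Delta-E)\psi$ is supported in $U$. By \eqref{cross} and interior estimates its norm is at most $C\tau_gm$. Therefore $\|\psi\|_{L^2(U)}\leq C\varrho\tau_gm$, and taking the supremum over $j$ gives
\[m\leq C_0(1+\varrho)\tau_g\,m.\]
So $m=0$. Then $f_j=f_j'=0$, hence $v_j=0$ for all $j$, and $u=0$.
\end{proof}

Neumann bracketing along the cuffs shows that each of $Y$ and $D$ has at most $C|G|(1+\lambda)$ eigenvalues in $[0,\lambda]$, for every $\lambda\geq0$.

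\begin{lemma}\label{tau}
There is $g\neq1$ such that $\tau_g(E)\leq p^{-1/8}$ for all $E\in[0,\Lambda]$ outside a set of measure $Cp^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\lambda_k$ be the eigenvalues of $Y$, counted with multiplicity, and let $R=(\Delta_Y-E)^{-1}$. The collars $gK$ are disjoint and $R$ commutes with $G$. Using Hilbert--Schmidt norms, we get
\begin{equation}\label{HS}
\sum_{g\in G}\tau_g(E)^2\leq\|R\one_K\|_{HS}^2=\frac1{|G|}\sum_{g\in G}\|R\one_{gK}\|_{HS}^2\leq\frac1{|G|}\sum_k\frac1{(\lambda_k-E)^2}.
\end{equation}

By a theorem of Frobenius, every nontrivial representation of $G$ has dimension at least $(p-1)/2$. So each eigenvalue of $Y$ is an eigenvalue of $M$ or has multiplicity at least $(p-1)/2$. Hence $Y$ has at most $C|G|/p$ \emph{distinct} eigenvalues in $[0,\Lambda+1]$.

Put $r=\sqrt p/|G|$, and let $I$ be the set of $E\in[0,\Lambda]$ at distance more than $r$ from $\sigma(Y)$. Then $|[0,\Lambda]\setminus I|\leq Cp^{-1/2}$. Each $\lambda_k\leq\Lambda+1$ contributes at most $2/r$ to the integral below, and the other eigenvalues together contribute at most $C|G|$. Thus
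\[\int_I\sum_k\frac{dE}{(\lambda_k-E)^2}\leq\frac{C|G|}{r}=C|G|^2p^{-1/2}.\]
By \eqref{HS}, some $g\neq1$ satisfies $\int_I\tau_g^2\,dE\leq Cp^{-1/2}$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{rho}
We have $\varrho(E)\leq p^{1/16}$ for all $E\in[0,\Lambda]$ outside a set of measure $Cp^{-1/16}\log p$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the eigenvalues of $D$ in $[0,\Lambda+1]$, with orthonormal eigenfunctions $\psi_k$. Then
\[\varrho(E)\leq1+\sum_k\frac{\|\psi_k\|^2_{L^2(U)}}{|\nu_k-E|}.\]
The injectivity radius of $D$ is bounded below in terms of $\ell$, by the collar lemma. So
\[\sum_k\|\psi_k\|^2_{L^2(U)}\leq e^{\Lambda+1}\int_Up_1(z,z)\,dz\leq C.\]
There are at most $Cp^3$ numbers $\nu_k$, and their $p^{-4}$-neighborhoods have total measure at most $C/p$. The integral of $\varrho$ over the rest of $[0,\Lambda]$ is at most $C\log p$. Now apply Markov's inequality.
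\end{proof}

\begin{proof}[Proof of Proposition \ref{mp}]
Take $g$ from Lemma \ref{tau}. Outside the two exceptional sets we have $(1+\varrho)\tau_g\leq2p^{-1/16}$. For large $p$, Lemma \ref{criterion} then gives
\[|\sigma(W^\infty)\cap[0,\Lambda]|\leq Cp^{-1/16}\log p,\]
which tends to $0$.
\end{proof}

\section{Moving the spectrum off a null set}\label{sec-move}
We will use twice that the preimage of a null set under a nonconstant real analytic function on an interval is null. The first lemma deforms the tail.

\begin{lemma}\label{tail}
Let $\bw$ be periodic and $\bw(s)=(1-s)\bw^0+s\bw$. If $\sN$ is a null set disjoint from $\sD$, then for almost every $s\in[0,1]$ the surface $X(\bw(s))$ has no eigenvalue in $\sN$.
\end{lemma}

\begin{proof}
Use the period of $\bw$ for all $s$. By Lemma \ref{deform} and Rellich's theorem \cite[Chapter VII]{Kat66}, for each real $\theta$ the eigenvalues of $\Delta_\theta$ on $X(\bw(s))$ form countably many real analytic branches in $s\in[0,1]$.

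By (F3), an eigenvalue of $X(\bw(s))$ lies on one of the branches for $\theta=0$. For almost every $s$ the nonconstant branches avoid $\sN$. The constant branches take countably many values. Let $E\in\sN$ be one of these. Since $E\notin\sD$, there is a real $\theta$ such that $E$ is not an eigenvalue of $\Delta_\theta$ at $s=0$. No branch for this $\theta$ is identically $E$. By (F3) again, $E$ is an eigenvalue of $X(\bw(s))$ for only countably many $s$.
\end{proof}

The second lemma deforms the compact part. It is our substitute for spectral averaging.

\begin{lemma}\label{center}
Let $\bx$ be eventually periodic with tail $\bw$, and let $\bx(t)=(1-t)\bw+t\bx$. If $\sN$ is a null Borel set which contains no eigenvalue of $X(\bw)$, then $\mu_{\bx(t)}(\sN)=0$ for almost every $t\in[0,1]$.
\end{lemma}

\begin{proof}
We work on $X(\bw)$, with its Sobolev spaces $H^1$ and $H^{-1}$. By Lemma \ref{deform}, locally in $t$ we can represent $X(\bx(t))$ by a metric on $X(\bw)$ which is analytic in $t$, and which equals the periodic metric outside a compact set $K\supset S_0$. Let $A(t,E)\colon H^1\to H^{-1}$ be the operator of the form
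\[\int\big(\langle\nabla u,\nabla\bar v\rangle-Eu\bar v\big)\,d\mathrm{Area}\]
of this metric, and let $A_0(E)$ be that of the periodic metric. Choose a compactly supported smooth function $\chi$ equal to $1$ near $K$. Then $B(t,E)=A(t,E)-A_0(E)$ satisfies $B=\chi B=B\chi$.

\smallskip
\emph{Step 1. If $E\in\R$ is not an eigenvalue of $X(\bw)$, then it is an eigenvalue of $X(\bx(t))$ for only finitely many $t$.}

The operators $\Delta_\theta-E\colon H^1\to H^{-1}$ on $X(\bw)/T$ form an entire Fredholm family in $\theta$, which is $2\pi$-periodic up to conjugation. By (F3) it is invertible at some point, so its inverse is meromorphic. Choose $\delta>0$ such that there is no pole with $0<|\im\theta|\leq\delta$. By the Floquet transform, $A_0(E)$ is then invertible from $e^{\delta\beta}H^1$ to $e^{\delta\beta}H^{-1}$.

Apply this to $(1-\chi)u$, and apply G\aa rding's inequality to $\chi u$. In the weighted norms this gives
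\[\|u\|\leq C\big(\|A(t,E)u\|+\|u\|_{L^2(K')}\big)\]
for a compact set $K'$. The same estimate holds for every convex combination of $A(t,E)$ and $A_0(E)$. So $A(t,E)$ is Fredholm of index $0$ on the weighted spaces. Its invertibility does not depend on the local choice of metrics, and it is invertible at $t=0$. By the analytic Fredholm theorem, it is invertible for all but finitely many $t\in[0,1]$.

Now suppose that $u\in H^1$ and $A(t,E)u=0$. Then $f=A_0(E)u=-Bu$ has compact support, so $\hat f$ is entire and $\hat u=(\Delta_\theta-E)^{-1}\hat f$ is meromorphic. As $\hat u$ is square integrable on $[0,2\pi]$, it has no real poles. Hence it is holomorphic on $|\im\theta|\leq\delta$, and $u\in e^{\delta\beta}H^1$. So $u=0$ unless $t$ is one of the finitely many exceptional values.

\smallskip
\emph{Step 2. Continuation of the resolvent.}

Let $E_0\in\R\setminus\Theta$. We claim that $R(E)=\chi A_0(E)^{-1}\chi\colon H^{-1}\to H^1$ continues holomorphically from $\im E>0$ to a neighborhood of $E_0$. Write $R(E)$ as an integral over $\theta$ by \eqref{floquet}. At $E_0$ the integrand is singular at finitely many $\theta$. Near each of them its singular part is a finite sum of terms $P_k(\theta)/(\lambda_k(\theta)-E)$, with $P_k$ analytic and $\lambda_k'\neq0$. For $\im E>0$ the pole of such a term lies on a fixed side of the real axis. Pushing the contour to the other side, term by term, gives the continuation.

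For $\im E>0$ the operator $F(t,E)=1+B(t,E)R(E)$ is invertible on $H^{-1}$, because $1+BA_0^{-1}=AA_0^{-1}$ is. The resolvent identity gives
\begin{equation}\label{res}
\chi A(t,E)^{-1}\chi=R(E)F(t,E)^{-1}.
\end{equation}
By Rellich's compactness theorem, $B(t,E)-B(t,i)$ and $R(E)-R(i)$ are compact for $\im E>0$. This persists under analytic continuation. So $F(t,E)$ is Fredholm of index $0$ for $E$ near $E_0$.

Consequently, near each point $(t_0,E_0)$ there is an analytic function $d(t,E)$, the determinant of a Schur complement, which vanishes exactly where $F$ is not invertible. It has no zeros with $t$ real and $\im E>0$. Near a real $E$ with $d(t,E)\neq0$, the operator \eqref{res} is bounded up to the real axis, so $\mu_{\bx(t)}$ is absolutely continuous there.

\smallskip
\emph{Step 3. Conclusion.}

Cover $[0,1]\times(\R\setminus\Theta)$ by countably many such neighborhoods, and let $\mathcal Z$ be the union of the real zero sets of the functions $d$. The singular part of $\mu_{\bx(t)}$ is carried by $\Theta\cup\{E:(t,E)\in\mathcal Z\}$.

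The zero set of a nonzero real analytic function of two variables is a countable union of points and real analytic arcs \cite[Chapter 6]{KP02}. Let $\mathcal E$ be the countable set formed by $\Theta$, the $E$-coordinates of these points, and the $E$-coordinates of those arcs on which $E$ is constant. On any other arc $r\mapsto(t(r),E(r))$, the set of $r$ with $E(r)\in\sN$ is null, and so is its image under $t$. Hence $\mu_{\bx(t)}(\sN\setminus\mathcal E)=0$ for almost every $t$. By Step 1, $\mu_{\bx(t)}(\sN\cap\mathcal E)=0$ for all but countably many $t$.
\end{proof}

\section{Changing the ends}\label{sec-ends}
For an integer $\ell\geq10$, let $\sP_\ell$ be the set of eventually periodic sequences whose tail has a period $h$ with the following property: the block $W=S_0\cup\dots\cup S_{h-1}$ of the tail has boundary length in $(\ell-1,\ell+1)$, and $\kappa(W)>\ell/4$. This set is nonempty by Proposition \ref{mp} and Lemma \ref{girth}.

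We impose three kinds of conditions on an eventually periodic sequence $\bx$.
\begin{itemize}
\item[$\mathrm O(V)$:] $\bx$ belongs to $V$, where $V\subset\sT^{\Z}$ is open in the product topology.
\item[$\mathrm G(R,L)$:] The infimum of the lengths of the closed geodesics not contained in $S_{[-R,R]}$ is greater than $L$. We allow $R=-1$, which means that $\sys(X(\bx))>L$.
\item[$\mathrm S(k,b)$:] There is a set $F$ of discrete eigenvalues of $X(\bx)$, of total multiplicity at most $k$, with $F\cap\sD=\emptyset$ and $\mu_{\bx}(F)>b$.
\end{itemize}
Each condition, and also membership in $\sP_\ell$, is preserved by a sufficiently small move along a segment as in Lemma \ref{deform}. For $\mathrm S(k,b)$ this follows from norm resolvent continuity, which preserves the total multiplicity in small open intervals around $F$, and from Lemma \ref{measure}(2).

The next proposition turns almost all of the spectral measure outside $\sD$ into discrete eigenvalues, without losing those obtained earlier.

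\begin{proposition}\label{step}
Let $\bx\in\sP_\ell$ satisfy a finite list of conditions as above, in which every $L$ is at most $\ell/4$. Let $b<1-\mu_{\bx}(\sD)$. Then there is $\bx'\in\sP_{\ell+1}$ which satisfies all the conditions of the list, and also $\mathrm S(k,b)$ for some $k$.
\end{proposition}

\begin{proof}
Let $\bw$ be the tail of $\bx$, with period $h$ as in the definition of $\sP_\ell$. Since $\sD$ is closed, the inequality $b<1-\mu_{\bx}(\sD)$ is also preserved by small moves.

By Proposition \ref{mp}, choose blocks $W_i$, $i\geq1$, with all cuffs of length $\ell+1$ and girth at least $g(\ell+1)$, such that $\Sigma_i=\sigma(W_i^\infty)$ satisfies $|\Sigma_i\cap[0,i]|<2^{-i}$. By the Borel--Cantelli lemma, the set
\[\sN=\{E:\ E\in\Sigma_i\text{ for infinitely many }i\}\]
is null.

\smallskip
\emph{Step 1. Two small moves.}

Replace $\bx$ by $\bx+\bw(s)-\bw$, with $s$ close to $1$ given by Lemma \ref{tail}, and keep the same notation. We may thus assume that
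\begin{equation}\label{noflat}
X(\bw)\text{ has no eigenvalue in }\sN\setminus\sD.
\end{equation}

Let $W_i^+$ be the block obtained from $W_i$ by changing the length of its left boundary cuff to the length of $\gamma_0$ in $X(\bw)$. Define $W_i^-$ in the same way with the right boundary cuff. By Lemma \ref{girth},
\begin{equation}\label{newkappa}
\kappa(W_i),\ \kappa(W_i^{\pm})>(\ell+1)/4.
\end{equation}
Let $J_i^+$ be the chain made of the part of $X(\bw)$ to the left of $\gamma_0$, then $W_i^+$, and then a right half of $W_i^\infty$. Let $J_i^-$ be made of a left half of $W_i^\infty$, then $W_i^-$, and then the part of $X(\bw)$ to the right of $\gamma_0$. The new twists are arbitrary but fixed. By (F4) there is a countable set $\mathcal C$ such that
\begin{equation}\label{junction}
\sigma(J_i^\pm)\subset\sigma(X(\bw))\cup\Sigma_i\cup\mathcal C\quad\text{for all }i.
\end{equation}

Apply Lemma \ref{center} to the set $\sN\cup\mathcal C$ with the eigenvalues of $X(\bw)$ removed. Replace $\bx$ by $\bx(t)$ for a suitable $t$ close to $1$, and write $X=X(\bx)$ and $\mu=\mu_{\bx}$. By \eqref{noflat} we now have $\mu(\sN\setminus\sD)=0$. The discrete eigenvalues of $X$ lie outside $\sigma(X(\bw))$ by (F4). So by Lemma \ref{measure}(1), none of them lies in $\sN\cup\mathcal C$.

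\smallskip
\emph{Step 2. The new ends.}

For each condition of type $\mathrm S$ in the list, choose a set $F$ which witnesses it on $X$, and let $F^*$ be the union of these finite sets. By Fatou's lemma,
\[\limsup_{i\to\infty}\mu(\Sigma_i\setminus\sD)\leq\mu(\sN\setminus\sD)=0.\]
Each point of $F^*$ lies in only finitely many $\Sigma_i$. Using \eqref{junction}, we can therefore fix $i$ such that
\begin{equation}\label{choice}
\mu\big(\R\setminus(\Sigma_i\cup\sD)\big)>b\qquad\text{and}\qquad F^*\cap\sigma(J_i^\pm)=\emptyset.
\end{equation}

Let $N$ be a large common multiple of $h$ and the genus of $W_i$. Define $X_N$ by keeping the part of $X$ between $\gamma_{-N}$ and $\gamma_N$, and continuing it to the right as in $J_i^+$ and to the left as in $J_i^-$. The blocks $W_i^\pm$ have the same genus as $W_i$. So $X_N=X(\bx_N)$ for an eventually periodic sequence $\bx_N$ whose tail represents $W_i^\infty$, and $\bx_N\in\sP_{\ell+1}$ by \eqref{newkappa}. As $N\to\infty$ we have $\bx_N\to\bx$ coordinatewise, so $\mu_N=\mu_{\bx_N}$ converges weakly to $\mu$. We claim that $\bx'=\bx_N$ works for large $N$.

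The conditions of type $\mathrm O$ clearly hold. A closed geodesic of $X_N$ either lies in the part shared with $X$, or has length at least one of the three numbers in \eqref{newkappa}, by \eqref{extreme}. So the conditions of type $\mathrm G$ hold.

The set $\R\setminus(\Sigma_i\cup\sD)$ is open, so by \eqref{choice} its $\mu_N$-measure exceeds $b$ for large $N$. By (F4), the spectrum of $X_N$ in this set consists of discrete eigenvalues. Finitely many of them already have measure greater than $b$. This gives the new condition $\mathrm S(k,b)$.

\smallskip
\emph{Step 3. The old eigenvalues survive.}

Let $E\in F^*$ have multiplicity $m$ on $X$. Choose $d>0$ smaller than the distance from $E$ to
\[(\sigma(X)\setminus\{E\})\cup\sigma(J_i^+)\cup\sigma(J_i^-)\cup\sD,\]
and put $I=(E-d/4,E+d/4)$. These intervals are disjoint for different $E\in F^*$, they avoid $\sD$, and $\liminf\mu_N(I)\geq\mu(\{E\})$. So it suffices to show that, for large $N$, the range of $\one_I(\Delta_{X_N})$ has dimension at most $m$.

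We use functions that change slowly along the chain, as in \cite{WX22}. Let $\vartheta$ be a smooth function on $X_N$ which equals $0$ on $S_j$ for $|j|\leq N/3$ and equals $\pi/2$ on $S_j$ for $|j|\geq2N/3$. Choose it to be locally constant outside the collars of the $\gamma_j$, and to change by $O(1/N)$ across each collar. The metric is periodic in the transition regions, so we can arrange that $|\nabla\vartheta|+|\Delta\vartheta|=O(1/N)$. Put $\varphi_0=\cos\vartheta$, and let $\varphi_+$ and $\varphi_-$ be the right and the left half of $\sin\vartheta$. Then
\[\varphi_-^2+\varphi_0^2+\varphi_+^2=1.\]
For large $N$, a neighborhood of the support of $\varphi_0$ embeds isometrically in $X$, and one of the support of $\varphi_\pm$ embeds isometrically in $J_i^\pm$.

Suppose that the dimension exceeds $m$. Then the range contains a unit vector $u$ such that $\varphi_0u$ is orthogonal to the $E$-eigenspace of $X$. We have $\|(\Delta-E)u\|\leq d/4$ and $\|\nabla u\|^2\leq E+d$. So for each of the three functions $\varphi$,
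\[\|(\Delta-E)(\varphi u)\|\leq d/4+O(1/N).\]
By the spectral theorem on $X$ and on $J_i^\pm$, the left side is at least $d\|\varphi u\|$. Therefore
\[1=\sum_\varphi\|\varphi u\|^2\leq3\Big(\frac14+O(1/N)\Big)^2,\]
which is false for large $N$.
\end{proof}

\section{Proofs of Theorems \ref{mt-1} and \ref{mt-2}}\label{sec-proof}
Proposition \ref{step} does not control the part of the spectral measure which lies on $\sD$. We deal with it by making that part almost as small as possible at each stage. Whatever remains must then stay on the countable set $\sD$ in the limit.

\begin{proof}[Proof of Theorem \ref{mt-1}]
Fix an integer $\ell_0\geq\max\{10,4\eps\}$. We construct increasing finite lists of conditions $\mathcal L_0\subset\mathcal L_1\subset\cdots$, such that every $L$ in $\mathcal L_n$ is at most $(\ell_0+n)/4$ and the set
\[\sU_n=\Big\{\bx\in\bigcup_{\ell\geq\ell_0+n}\sP_\ell:\ \bx\text{ satisfies }\mathcal L_n\Big\}\]
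is nonempty. The list $\mathcal L_0$ consists of $\mathrm G(-1,\eps)$. By \eqref{extreme}, it is satisfied by any periodic element of $\sP_{\ell_0}$.

Suppose that $\mathcal L_{n-1}$ is given, and put
\[a_n=\inf\{\mu_{\bx}(\sD):\ \bx\in\sU_{n-1}\}.\]
Choose $\bx\in\sU_{n-1}$ with $\mu_{\bx}(\sD)<a_n+\frac1n$. Proposition \ref{step} gives a sequence $\bx^n\in\sP_\ell$, for some $\ell\geq\ell_0+n$, which satisfies $\mathcal L_{n-1}$ and
\[\mathrm S\big(k_n,\,1-a_n-\tfrac1n\big)\]
for some $k_n$. By \eqref{extreme}, it also satisfies $\mathrm G(R_n,(\ell_0+n)/4)$ for a large $R_n\geq n$. Enlarge $R_n$ so that, in $X(\bx^n)$, the distance from $S_0$ to the complement of $S_{[-R_n,R_n]}$ exceeds $n$. Let $V_n$ be a neighborhood of $\bx^n$ which confines each coordinate $x_j$, $|j|\leq R_n+1$, to a ball of radius less than $\frac1n$ with compact closure in $\sT$. Take the balls so small that the distance just mentioned exceeds $n$ on the closure of $V_n$. Form $\mathcal L_n$ by adding to $\mathcal L_{n-1}$ these conditions of types $\mathrm S$ and $\mathrm G$, together with $\mathrm O(V_n)$. Then $\bx^n\in\sU_n\subset\sU_{n-1}$.

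The sequences $\bx^n$ converge coordinatewise to some $\bx^\infty\in\sT^{\Z}$, which lies in the closure of every $V_n$. So $X=X(\bx^\infty)$ is complete. The length of a closed geodesic depends continuously on finitely many coordinates. Hence $\sys(X)\geq\eps$, and for every $L$ the closed geodesics of length at most $L$ lie in a compact set.

\smallskip
\emph{Part $(a)$.} Suppose that there is a geodesic loop of length at most $L$ based at $z$. It is freely homotopic to a closed geodesic $c$ of length at most $L$, because it lies in a compact subsurface with geodesic boundary. The displacement formula for a hyperbolic isometry gives
\[\cosh(\operatorname{dist}(z,c))\cdot\sinh\frac{\sys(X)}2\leq\sinh\frac L2.\]
So $z$ lies in a compact set which depends only on $L$.

\smallskip
\emph{Part $(b)$.} Fix $n$, and let $m\geq n$. Since $\bx^m\in\sU_{n-1}$, we have $\mu_{\bx^m}(\sD)\geq a_n$. Since $\bx^m\in\sU_n$, there is a set $F_m$ of at most $k_n$ points, disjoint from $\sD$, with $\mu_{\bx^m}(F_m)>1-a_n-\frac1n$. Adding these gives
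\[\mu_{\bx^m}(\sD\cup F_m)>1-\tfrac1n.\]
Pass to a subsequence of $m$ along which each point of $F_m$ converges or tends to infinity, and let $F$ be the finite set of limits. For $r>0$, let $F^r$ be the union of $[1/r,\infty)$ and the closed $r$-neighborhood of $F$. The closed set $\sD\cup F^r$ contains $\sD\cup F_m$ for large $m$ in the subsequence. By Lemma \ref{measure}(2), its $\mu_{\bx^\infty}$-measure is at least $1-\frac1n$. Letting $r\to0$, we get
\[\mu_{\bx^\infty}(\sD\cup F)\geq1-\tfrac1n.\]
As $n$ is arbitrary, $\mu_{\bx^\infty}$ is carried by a countable set. By Lemma \ref{measure}(1), the spectrum of $X$ is pure point.

\smallskip
\emph{Part $(c)$.} By $(a)$, the surface $X$ contains embedded hyperbolic disks of every radius. So compactly supported approximate eigenfunctions of the hyperbolic plane can be transplanted to $X$, and $\sigma(X)\supset[\frac14,\infty)$. By $(b)$, the spectrum is the closure of the set of eigenvalues.
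\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
Attach a three-holed torus to one boundary component of $Z$, and one-holed tori to the others. This embeds $Z$ in a block, and hence in a chain $X(\by)$. Choose a neighborhood $V$ of $\by$, restricting finitely many coordinates, such that every surface in the closure of $V$ contains a subsurface $K$-bi-Lipschitz to $Z$. The set $V$ meets $\sP_{10}$, since the coordinates outside a finite window may be replaced by any tail.

Now repeat the proof of Theorem \ref{mt-1} with $\ell_0=10$ and $\mathcal L_0=\{\mathrm O(V)\}$. The limit lies in the closure of $V$. For every $L$, its closed geodesics of length at most $L$ again lie in a compact set. In particular its systole is positive, and the proofs of $(a)$, $(b)$ and $(c)$ are unchanged.
\end{proof}

\end{document}
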